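# A coupling proof of the uniform Hanson–Wright inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the uniform Hanson–Wright inequality of Klochkov and Zhivotovskiy for independent unbounded random variables. We couple the random vector with its version conditioned on the tail event. Under this coupling, the change in every quadratic form is given by a one-line identity. The only inequalities used without proof are those of Jensen, Cauchy–Schwarz and Minkowski.

## 1. Introduction

Write $|x|$ for the Euclidean norm and $\|A\|$ for the operator norm. For a random variable $\xi$, put
$$\|\xi\|_2=(\mathbb E\xi^2)^{1/2},\qquad \|\xi\|_{\psi_2}=\inf\{s>0:\mathbb Ee^{\xi^2/s^2}\le2\}.$$

**Theorem** (Klochkov–Zhivotovskiy [8, Theorem 1.1]). *Let $X=(X_1,\dots,X_n)$ have independent centered coordinates, and let $\mathcal A$ be a finite family of real symmetric $n\times n$ matrices. Put*
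$$Z=\max_{A\in\mathcal A}\big(X^\top AX-\mathbb EX^\top AX\big),$$
$$M=\big\|\max_i|X_i|\big\|_{\psi_2},\qquad \sigma=\mathbb E\max_{A\in\mathcal A}|AX|,\qquad b=\max_{A\in\mathcal A}\|A\|.$$
*Then, for every $t\ge\max\{M\sigma,M^2b\}$,*
$$\mathbb P(Z-\mathbb EZ\ge t)\le\exp\left(-c\min\left\{\frac{t^2}{M^2\sigma^2},\frac t{M^2b}\right\}\right),$$
*where $c>0$ is an absolute constant.*

We assume $M<\infty$, since otherwise the statement is empty. We also assume $\sigma>0$, since otherwise $Z=0$ almost surely. Then $M,b>0$.

### Earlier results and proofs

Talagrand [14] proved a two-sided inequality of this form for random signs and matrices with zero diagonal. Boucheron, Lugosi and Massart [3] gave a simpler proof of its upper tail by the entropy method. Adamczak [2] proved a two-sided version for vectors that satisfy Gaussian concentration for all Lipschitz functions.

The proof of the theorem in [8] has three parts.

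1. Bounded variables are treated with a modified logarithmic Sobolev inequality, the variational formula for entropy, Herbst's argument and the convex concentration inequality.
2. A diagonal term is removed using symmetrization, Khinchin's inequality and the convex Poincaré inequality.
3. Unbounded variables are truncated as in [1]. The remainder is controlled by the Hoffmann-Jørgensen inequality and Talagrand's $\psi_1$ inequality for independent sums [9, Proposition 6.8 and Theorem 6.21]. Three expectations are then transferred from the truncated vector back to $X$.

Götze, Sambale and Sinulis [4] and Sambale and Sinulis [12] developed general versions of the entropy argument in the first part. Sambale [11] extended the theorem to $\psi_\alpha$ variables, $0<\alpha\le2$, by quoting the first two parts and adapting the third. To my knowledge, this scheme is the simplest one known for the full theorem.

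### What is new

The contribution is a proof that replaces this scheme by one explicit coupling (Lemma 2) and one algebraic identity, equation (5). It quotes no concentration or functional inequality, and it has no separate bounded case. A threshold is used to estimate the cost of the coupling, but $X$ is never replaced by a truncated vector. We obtain the whole stated range of $t$, with no prefactor and an explicit $c$.

Conditioning on an event and coupling one coordinate at a time is Marton's method [10]. See [13, 5] for its development and for costs defined through conditional means, and [7] for a recent application to convex concentration with subgaussian coordinates. Two observations make the method work for our non-convex function.

* The coordinates can be resampled *conditionally independently*. The off-diagonal part of a quadratic form then commutes with conditional expectation.
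* If a Metropolis-type rule is used instead of the usual maximal coupling, the proposed replacements form *an exact copy of $X$*. This controls the diagonal part.

Two smaller devices are borrowed. The first-exceedance decomposition in Lemma 1 is the idea behind the Hoffmann-Jørgensen inequality [6]. Extracting the diagonal of a matrix by random signs is standard and is also done in [8].

## 2. The coupling

By homogeneity we take $M=1$ from now on. By monotone convergence,
$$\mathbb E\exp\big(\max_iX_i^2\big)\le2. \tag{1}$$

**Lemma 1.** *Let $h>0$, $\ell=\log(2+2/h)$ and $R(x)=\sum_i(x_i^2-\ell)_+$. Then $\mathbb Ee^{R(X)}\le1+h$.*

*Proof.* The number $K=\mathbb Ee^{R(X)}$ is finite, by (1) and independence. Let $E_i$ be the event that $i$ is the first index with $X_i^2>\ell$. Outside these disjoint events, $R(X)=0$. On $E_i$,
$$R(X)=X_i^2-\ell+\sum_{j>i}(X_j^2-\ell)_+.$$
The last sum is independent of $(X_1,\dots,X_i)$ and is always at most $R(X)$. Hence, by (1),
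$$K\le1+Ke^{-\ell}\sum_i\mathbb E\big[e^{X_i^2}\mathbf 1_{E_i}\big]\le1+2e^{-\ell}K=1+\frac h{1+h}K.$$
Rearranging gives $K\le 1+h$. ∎

**Lemma 2.** *Let $S\subset\mathbb R^n$ be a Borel set with $\mathbb P(X\in S)=e^{-h}$, where $0<h<\infty$. There are random vectors $Y,V,W$ with the following properties.*

*(a) $Y$ has the law of $X$ conditioned on $X\in S$. Each of $V$ and $W$ has the law of $X$.*

*(b) Given $(Y,V)$, the coordinates of $W$ are independent, and $W_i\in\{Y_i,V_i\}$.*

*(c) The conditional mean $m=\mathbb E[W\mid Y,V]$ satisfies $\mathbb E|Y-m|^2\le18(h+\sqrt h)$.*

*Proof.* **Construction.** Take $Y$ and $V$ with the laws in (a), and $U_1,\dots,U_n$ uniform on $[0,1]$, with $Y,V,U_1,\dots,U_n$ independent. Let $\mu_i$ be the law of $X_i$, and put
$$p_i(y_1,\dots,y_i)=\mathbb P\big((y_1,\dots,y_i,X_{i+1},\dots,X_n)\in S\big).$$
Given $Y_{<i}=(Y_1,\dots,Y_{i-1})$, the variable $Y_i$ has $\mu_i$-density
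$$q_i(z)=p_i(Y_{<i},z)/p_{i-1}(Y_{<i}).$$
Almost surely the denominators are positive, and the product telescopes:
$$\prod_iq_i(Y_i)=e^h. \tag{2}$$
Define
$$\alpha_i=\Big(1-\frac{q_i(V_i)}{q_i(Y_i)}\Big)_+,\qquad W_i=\begin{cases}V_i&\text{if }U_i<\alpha_i,\\ Y_i&\text{otherwise.}\end{cases}$$
Then (b) holds, and $Y_i-m_i=\alpha_i(Y_i-V_i)$.

**The law of $W$.** Condition on $\mathcal F_i$, the $\sigma$-field generated by $(Y_j,V_j,U_j)_{j<i}$. This fixes $W_1,\dots,W_{i-1}$ and the function $q=q_i$. Writing $\mu=\mu_i$, the pair $(Y_i,V_i)$ has conditional law $q(y)\,\mu(dy)\,\mu(dv)$. Adding the two cases in the definition of $W_i$, we find that its conditional $\mu$-density at $z$ is
$$\int\big(q(y)-q(z)\big)_+\,\mu(dy)+\int\min\{q(v),q(z)\}\,\mu(dv)=\int q\,d\mu=1.$$
So $W_i$ has law $\mu_i$ and is independent of $W_1,\dots,W_{i-1}$. This proves (a).

**The cost.** For $r>s\ge0$ we have $(r-s)^2/r\le4(\sqrt r-\sqrt s)^2$. Therefore
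$$\begin{aligned}
\mathbb E[\alpha_i^2\mid\mathcal F_i]&\le4\iint\Big(\sqrt{q(y)}-\sqrt{q(v)}\Big)_+^2\,\mu(dy)\,\mu(dv)\\
&=4\Big[1-\Big(\int\sqrt q\,d\mu\Big)^2\Big]\\
&\le-8\log\int\sqrt q\,d\mu\ \le\ 4\,\mathbb E[\log q(Y_i)\mid\mathcal F_i].
\end{aligned}$$
The equality uses the symmetry between $y$ and $v$. The last step is Jensen's inequality, since $\int\sqrt q\,d\mu=\mathbb E[q(Y_i)^{-1/2}\mid\mathcal F_i]$. The variables $\log q_i(Y_i)$ have integrable negative parts, because $\mathbb E[1/q_i(Y_i)]\le1$. We may thus take expectations and sum, and (2) gives
$$\mathbb E\sum_i\alpha_i^2\le4h. \tag{3}$$

Take $\ell$ and $R$ from Lemma 1. Since $0\le\alpha_i\le1$,
$$|Y-m|^2\le2\sum_i\alpha_i^2(Y_i^2+V_i^2)\le4\ell\sum_i\alpha_i^2+2R(Y)+2R(V).$$
Lemma 1 gives $\mathbb Ee^{R(V)}\le e^h$ and $\mathbb Ee^{R(Y)}\le e^h\,\mathbb Ee^{R(X)}\le e^{2h}$. By Jensen's inequality, $\mathbb ER(V)\le h$ and $\mathbb ER(Y)\le2h$. Together with (3), this yields
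$$\mathbb E|Y-m|^2\le(16\ell+6)h.$$
Finally, $\log(1+x)\le\sqrt x$ gives $\ell\le\log2+h^{-1/2}$. Since $16\log2+6<18$, (c) follows. ∎

For any seminorm $\nu$ on $\mathbb R^n$, Jensen's inequality gives $\nu(m)\le\mathbb E[\nu(W)\mid Y,V]$. Hence
$$\mathbb E\nu(m)\le\mathbb E\nu(X),\qquad\|\nu(m)\|_2\le\|\nu(X)\|_2. \tag{4}$$

## 3. Proof of the theorem

Let $D_A$ be the diagonal part of $A$, and define
$$F(x)=\max_{A\in\mathcal A}\big(x^\top Ax-\mathbb EX^\top AX\big),$$
$$N(x)=\max_{A\in\mathcal A}|Ax|,\qquad D(x)=\max_{A\in\mathcal A}|D_Ax|.$$
Thus $Z=F(X)$ and $\sigma=\mathbb EN(X)$. Both $N$ and $D$ are seminorms, and $N(x)\le b|x|$.

Fix $t>0$ and let $S=\{x:F(x)\ge\mathbb EZ+t\}$. The probability $\mathbb P(X\in S)$ is less than $1$, and we may assume that it is positive. Write it as $e^{-h}$, apply Lemma 2, and put
$$d=Y-m,\qquad\delta=\sqrt{18(h+\sqrt h)}.$$
Then $\mathbb E|d|^2\le\delta^2$. Our task is to bound $h$ from below.

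### Step 1. The identity

Write $\mathbb E'$ for expectation given $(Y,V)$. Since $(W_i-Y_i)(W_i-V_i)=0$, the conditional variance of $W_i$ is $d_i(m_i-V_i)$. By conditional independence,
$$\mathbb E'\,W^\top AW=m^\top Am+\langle d,D_A(m-V)\rangle.$$
Subtracting this from $Y^\top AY=(m+d)^\top A(m+d)$ gives
$$\boxed{\,Y^\top AY-\mathbb E'\,W^\top AW=\big\langle d,\ Ad+2Am+D_A(V-m)\big\rangle.\,} \tag{5}$$
This holds for every $A\in\mathcal A$, so
$$F(Y)\le\mathbb E'F(W)+b|d|^2+|d|\,\big(2N(m)+D(V)+D(m)\big).$$
Now $F(Y)\ge\mathbb EZ+t$ almost surely, while $\mathbb EF(W)=\mathbb EZ$. Take expectations and use Cauchy–Schwarz, (4), and the fact that $V$ has the law of $X$. We obtain
$$t\le b\delta^2+2\delta\big(\|N(X)\|_2+\|D(X)\|_2\big). \tag{6}$$

### Step 2. The two norms

We claim that
$$\|D(X)\|_2\le2\|N(X)\|_2,\qquad\|N(X)\|_2\le\sigma+6b. \tag{7}$$

For the first bound, let $\varepsilon$ be a diagonal matrix of independent uniform signs. Then $D_A=\mathbb E_\varepsilon[\varepsilon A\varepsilon]$, so $D(x)\le\mathbb E_\varepsilon N(\varepsilon x)$. For fixed $\varepsilon$, let $I=\{i:\varepsilon_{ii}=1\}$. As the $X_i$ are independent and centered,
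$$\varepsilon X=\mathbb E[X\mid X_i,\ i\in I]-\mathbb E[X\mid X_i,\ i\notin I].$$
Jensen's inequality gives $\|N(\varepsilon X)\|_2\le2\|N(X)\|_2$. Averaging over $\varepsilon$ with Minkowski's inequality proves the first bound.

For the second bound, let $s>0$ and $\tilde S=\{x:N(x)\ge\sigma+b\sqrt s\}$. Then $\mathbb P(X\in\tilde S)<1$. If this probability is positive, write it as $e^{-k}$, and let $\tilde Y,\tilde m$ be given by Lemma 2 for $\tilde S$. By (4),
$$b\sqrt s\le\mathbb EN(\tilde Y)-\mathbb EN(\tilde m)\le b\,\mathbb E|\tilde Y-\tilde m|.$$
Hence $s\le18(k+\sqrt k)\le27k+9$. In all cases, therefore,
$$\mathbb P\big(N(X)\ge\sigma+b\sqrt s\big)\le\min\{1,e^{-(s-9)/27}\}.$$
Integrating over $s>0$ gives $\mathbb E(N(X)-\sigma)_+^2\le36b^2$, which proves the second bound.

### Step 3. Conclusion

By (6) and (7),
$$t\le b\delta^2+6\delta(\sigma+6b). \tag{8}$$
Suppose that $t\ge\max\{\sigma,b\}$, so that $u=\min\{t^2/\sigma^2,t/b\}\ge1$. We have $\sigma\le t/\sqrt u$ and $b\le t/u\le t/\sqrt u$. Dividing (8) by $t$ gives
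$$1\le\frac{\delta^2}u+42\frac\delta{\sqrt u}.$$
Hence $\sqrt u\le43\delta$, and so
$$u\le43^2\cdot18(h+\sqrt h)\le258^2\max\{h,\sqrt h\}.$$
Since $u\ge1$, it follows that $h\ge\min\{258^{-2}u,\,258^{-4}u^2\}\ge258^{-4}u$. Thus
$$\mathbb P(Z-\mathbb EZ\ge t)=e^{-h}\le e^{-cu},\qquad c=258^{-4}.$$
This is the theorem for $M=1$. The general case follows by applying it to $X/M$ and $t/M^2$. ∎

**Remark.** The constant $c$ is not optimized, and much of the loss comes from covering the smallest allowed $t$ without a prefactor. Inequality (8) directly gives, for every $x\ge1$,
$$\mathbb P\big(Z-\mathbb EZ\ge36M\sigma\sqrt x+252M^2bx\big)\le e^{-x}.$$
Indeed, take $M=1$ and $t=36\sigma\sqrt x+252bx$. If $h<x$, then $\delta<6\sqrt x$, which contradicts (8).
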